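\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\B{\mathbb{B}}
\def\bB{\mathbf{B}}
\def\m{\mathfrak{m}}
\def\bif{\mathrm{bif}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\un{{\underline{n}}}
\def\uk{{\underline{k}}}

\title[Distribution of postcritically finite polynomials]{Distribution of postcritically finite polynomials:\\ the maximal order of the error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

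\begin{document}

\begin{abstract}
In the moduli space of degree $d$ polynomials, the parameters whose critical points have prescribed periods equidistribute towards the bifurcation measure. For $\mathcal{C}^2$-observables, the known bounds on the error are no better than $n/d^n$, where $n$ is the smallest period. We determine the maximal order of this error, with no condition on the periods: it is $d^{-n}2^{(1+o(1))\log n/\log\log n}$. In particular, the rate $O(d^{-n})$ fails.

When the periods are only required to divide given integers, we obtain the bound $O(d^{-n}\log^2n)$. The main tool is a form of Thurston's contraction principle in which the loss is polynomial in the number of marked points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bifurcation locus of a holomorphic family of rational maps~\cite{MSS} is the support of a positive closed current, introduced by DeMarco~\cite{DeMarco}. The top self-intersection of this current is the \emph{bifurcation measure} $\mu_\bif$ of Bassanelli and Berteloot~\cite{BB}. In the moduli space of degree $d$ polynomials, it describes the asymptotic distribution of the centers of hyperbolic components. We study here how fast this asymptotic regime is reached.

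The question first arose for the family $z^d+c$. Levin~\cite{Levin1} proved that the parameters for which the period of $0$ divides $n$ equidistribute towards the harmonic measure of the connectedness locus. Favre and Rivera-Letelier~\cite{FRL} bounded the error by $O((n/d^n)^{1/2})$ for $\mathcal{C}^1$-observables. Gauthier and Vigny~\cite{GV} obtained $O(n/d^n)$ for $\mathcal{C}^2$-observables, and Okuyama~\cite{Okuyama2} gave an explicit form of that bound.

In the space of all degree $d$ polynomials, equidistribution is due to Favre and Gauthier~\cite{FG}. The main theorem of~\cite{GV} makes it quantitative. If $d\geq3$ and the exact periods $n_0,\dots,n_{d-2}$ of the critical points are pairwise distinct, with $n_0\geq2$, then the error for $\mathcal{C}^2$-observables is
\[O\Big(\max_j\frac{\sigma(n_j)}{d^{n_j}}\Big),\qquad\text{where }\sigma(n):=\sum_{k|n}k\geq n.\]
Gauthier, Okuyama and Vigny~\cite{GOV} later treated centers with distinct attracting cycles of arbitrary periods, for polynomials and for rational maps, with $\sum_{k|n}k^2$ in place of $\sigma(n)$. These $\mathcal{C}^2$-estimates lose at least a factor $n$. In \cite{GV,GOV}, this loss comes from a lemma of Przytycki~\cite{Przytycki}, first used in this context in~\cite{Okuyama1}, which controls the $n$-th return of a critical point only at the scale $e^{-Cn}$. To our knowledge, no bound $o(n/d^n)$ was known, even for the Mandelbrot set.

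\subsection*{Statement of the main results}
Let $d\geq2$. As in \cite{DF,FG,GV}, for $(c,a)=(c_1,\dots,c_{d-2},a)\in\C^{d-1}$ we set $c_0:=0$ and
\[P_{c,a}(z):=a^d+\int_0^z\prod_{k=0}^{d-2}(\zeta-c_k)\,d\zeta .\]
We normalize $\mu_\bif$ to be a probability measure on $\C^{d-1}$. For a tuple $\un=(n_0,\dots,n_{d-2})$ of positive integers, let $\mu_\un$ be the uniform probability measure on the set of parameters for which each $c_j$ has exact period $n_j$. We write $\omega(n)$ for the number of distinct prime factors of $n$, and
\[\|\nu\|_*:=\sup\Big\{\Big|\int\varphi\,d\nu\Big|\ ;\ \varphi\in\mathcal{C}^2_c(\C^{d-1}),\ \|\varphi\|_{\mathcal{C}^2}\leq1\Big\}.\]
Our main result replaces $\sigma(n)$ by a factor $n^{o(1)}$ and assumes nothing on the periods.

\begin{Theorem}\label{tm:exact}
There is a constant $C$ depending only on $d$ such that, for every $\un$,
\[\|\mu_\un-\mu_\bif\|_*\leq C\max_{0\leq j\leq d-2}\frac{2^{\omega(n_j)}\log^2(2n_j)}{d^{n_j}}.\]
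\end{Theorem}

We deduce it from an estimate for periods \emph{dividing} the $n_j$, that is, for the probability measure
\[\nu_\un:=\bigwedge_{j=0}^{d-2}\frac{1}{d^{n_j}}\big[P_{c,a}^{n_j}(c_j)=c_j\big].\]

\begin{Theorem}\label{tm:dividing}
There is a constant $C$ depending only on $d$ such that, for every $\un$,
\[\|\nu_\un-\mu_\bif\|_*\leq C\,\frac{\log^2(2n)}{d^n},\qquad n:=\min_jn_j.\]
\end{Theorem}

The arithmetic factor in Theorem~\ref{tm:exact} cannot be removed. Indeed, for one observable the error can be computed exactly. Let $d_n:=\sum_{k|n}\mu(n/k)d^k\in[d^n/2,d^n]$, where $\mu$ is the M\"obius function.

\begin{Theorem}\label{tm:sharp}
There is $\varphi\in\mathcal{C}^\infty_c(\C^{d-1})$ with $\int\varphi\,d\mu_\bif=0$ such that, for all $n_1,\dots,n_{d-2}$:
\begin{enumerate}
\item if $n_0\equiv2\pmod 3$, then $\int\varphi\,d\nu_\un=-(d^2-d)/d^{n_0}$;
\item if $n_0>1$ and all prime factors of $n_0$ are congruent to $2$ modulo $3$, then
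\[\Big|\int\varphi\,d\mu_\un\Big|=\frac{d^2-d}{2}\cdot\frac{2^{\omega(n_0)}}{d_{n_0}}.\]
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:order}
Let $\mathcal{E}(n)$ be the supremum of $\|\mu_\un-\mu_\bif\|_*$ over the tuples with $\min_jn_j=n$. Then
\[\limsup_{n\to\infty}\frac{\log\log n}{\log n}\,\log\big(d^n\mathcal{E}(n)\big)=\log2 .\]
\end{Corollary}

From~\cite{GV} we borrow the reduction to curves along which all critical points but one are periodic, and the use of truncated potentials. On such a curve, we show that returns of the free critical point at the scale $e^{-C\log^2n}$ occur only on a set of small area.

The first ingredient is the inequality $\|q\|\leq CN^6\|q-f_*q\|$ for quadratic differentials with poles along critical cycles of length at most $N$ (Theorem~\ref{tm:contraction}). The injectivity of $1-f_*$ is due to Thurston~\cite{DH}, and Epstein, Tsujii and Levin used it to prove transversality \cite{Epstein,Tsujii,Levin2}; see also \cite{McMullen,BEK} for the contraction and the spectrum of $f_*$. The new point is the polynomial dependence on $N$. The proof joins the poles to infinity by legs, as in the spider algorithm~\cite{HS}, and measures the legs in the flat metric of $q$.

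The second ingredient turns a very close return into a univalent pull-back of a large disk. This gives a large annulus in the parameter curve, hence an area bound, in the spirit of parapuzzle estimates~\cite{ALS}. The third one is a pluripotential argument showing that the other critical orbits rarely interfere. Finally, the choice of primes in Theorem~\ref{tm:sharp} imitates Vaughan's lower bound for cyclotomic polynomials~\cite{Vaughan}.

\subsection*{Perspectives}
A factor $\log^2n$ separates our upper and lower bounds, and we do not know whether it is needed. Removing it from Theorem~\ref{tm:dividing} for $d=2$ would prove the density of hyperbolicity in the quadratic family (Proposition~\ref{prop:fatou}). Our proof of Theorem~\ref{tm:contraction} uses the total invariance of $\infty$, so we make no claim about rational maps.

\subsection*{Structure of the article}
Section~\ref{sec:background} fixes notation and recalls classical tools. Section~\ref{sec:prelim} contains the contraction estimate, its consequences and the pull-back lemma. The area estimates occupy Section~\ref{sec:curves}. We prove Theorems~\ref{tm:exact} and~\ref{tm:dividing} in Section~\ref{sec:speed}, and the lower bounds in Section~\ref{sec:sharp}.

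\section{Background material}\label{sec:background}

Unless stated otherwise, $C$ denotes a large constant depending only on $d$, whose value may change from one occurrence to the next.

\subsection{The family}
It is convenient to use $b=a^d$ as a coordinate. Let $\Pi(c,a):=(c,a^d)$, and define $f=f_\lambda$ for $\lambda=(c,b)$ by $P_{c,a}=f_{\Pi(c,a)}$. Set
\[g_\lambda:=\lim_{n\to\infty}d^{-n}\log^+|f_\lambda^n|,\qquad g_j(\lambda):=g_\lambda(c_j),\qquad F_{n,j}(\lambda):=f_\lambda^n(c_j)-c_j.\]
The functions $g_j$ are continuous and psh. The connectedness locus $\mathcal{C}_d=\bigcap_j\{g_j\circ\Pi=0\}$ is compact and carries $\mu_\bif=\bigwedge_jdd^c(g_j\circ\Pi)$; see \cite{DF} and \cite[\S2]{GV}.

\begin{lemma}\label{lm:bezout}
For every $\un$, the polynomials $F_{n_j,j}\circ\Pi$ have degrees $d^{n_j}$ and no common zero on the hyperplane at infinity.
\end{lemma}

\begin{proof}
The critical value $P_{c,a}(c_j)$ is homogeneous of degree $d$ in $(c,a)$, and the leading form of $F_{n,j}\circ\Pi$ is a nonzero multiple of its $d^{n-1}$-th power. If all critical values vanish, then $P_{c,a}$ has a single root, so $(c,a)=0$.
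\end{proof}

In particular $(F_{n_j,j})_j:\C^{d-1}\to\C^{d-1}$ is proper, and $\nu_\un$ has mass $1$ by B\'ezout's theorem.

\subsection{Uniform estimates}
Fix an open ball $\bB\supset\Pi(\mathcal{C}_d)$ centered at $0$, of radius at least $10$. Fix a disk $\Omega=\D(0,R_0)$, $R_0\geq16$, such that for $\lambda\in3\bB$ the critical points lie in $\frac1{16}\Omega$ and $|f(z)|\geq8|z|$ outside $\frac18\Omega$. Thus $f^{-1}(\Omega)\subset\frac18\Omega$. For $\lambda\in3\bB$ we have $|g_\lambda(z)-\log^+|z||\leq C$ on $\C$. Hence, for all $j,k$ and $n\geq0$,
\begin{equation}\label{eq:green}
\big|\log^+|f_\lambda^n(c_j)-c_k|-d^ng_j(\lambda)\big|\leq C\quad\text{on }3\bB .
\end{equation}
Moreover $g_\lambda$ is H\"older continuous on $\Omega$, uniformly for $\lambda\in3\bB$ (see \cite[\S1.2]{DS}). By induction on $n$, there is $L\geq2$ such that, if $\lambda\in2\bB$, $f^n_\lambda(z)\in\Omega$ and $t:=|z-z'|+\|\lambda-\lambda'\|\leq L^{-n}$, then
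\begin{equation}\label{eq:lip}
|f^n_\lambda(z)-f^n_{\lambda'}(z')|\leq L^nt .
\end{equation}

\begin{lemma}\label{lm:sep}
For $\lambda\in2\bB$, any two distinct points lying on superattracting cycles of $f_\lambda$ in $\C$ of periods at most $N$ are at distance at least $e^{-CN}$.
\end{lemma}

\begin{proof}
If $c_k$ has period $p\leq N$, then \eqref{eq:lip} gives $|f^p(z)-c_k|\leq CL^N|z-c_k|^2\leq|z-c_k|/2$ on $\D(c_k,e^{-CN})$. So this disk contains no other periodic point. Given two points as in the statement, some $f^i$ with $i<N$ sends the first to a critical point and the second to a different periodic point. We conclude by~\eqref{eq:lip}.
\end{proof}

\subsection{Analytic tools}
We write $u_B$ for the mean of a function $u$ on a disk $B$.

\begin{lemma}\label{lm:mean}
Let $B$ be a disk of radius at most $1$, let $u\in W^{1,2}(B)$, and let $p$ be a probability density on $B$ bounded by $K\geq2$. Then $|\int_Bup-u_B|\leq C\sqrt{\log K}\,\|\nabla u\|_{L^2(B)}$.
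\end{lemma}

\begin{proof}
Assume $\|\nabla u\|_{L^2(B)}=1$. Trudinger's inequality \cite[\S7.8]{GT} states that $\int_B\exp(|u-u_B|^2/C)\leq C$. So $\int_B\exp(|u-u_B|^2/C)\,p\leq CK$, and Jensen's inequality concludes.
\end{proof}

For a meromorphic function $q$, let $\ell_q$ denote length in the metric $|q|^{1/2}|dz|$. We use the following isoperimetric inequality (see \cite{Carleman,Vukotic}).

\begin{lemma}[Carleman]\label{lm:carleman}
Let $U$ be a bounded simply connected domain whose boundary consists of finitely many segments and circular arcs, and let $q$ be holomorphic near $\overline U$. Then $4\pi\int_U|q|\leq\ell_q(\partial U)^2$, slits being counted twice.
\end{lemma}

Let $\beta$ be the Euclidean K\"ahler form on $\C^{d-1}$. We recall two facts from \cite[Chapter III]{Demailly}. \emph{Lelong's inequalities} state that, for a positive closed current $T$ of bidimension $(1,1)$, the ratio $r^{-2}\int_{\B(\lambda,r)}T\wedge\beta$ is nondecreasing in $r$, and is at least $\pi$ if $T$ is the current of integration on a curve through $\lambda$. The \emph{Chern--Levine--Nirenberg inequality} states that, for continuous psh functions $u_k$,
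\begin{equation}\label{eq:cln}
\int_{2\bB}\beta\wedge dd^cu_1\wedge\dots\wedge dd^cu_{d-2}\leq C\prod_k\sup_{3\bB}|u_k| .
\end{equation}

\section{Preliminary results}\label{sec:prelim}

This section deals with a single polynomial $f=f_\lambda$, $\lambda\in2\bB$, and with its small deformations.

\subsection{Thurston's contraction with a polynomial loss}
For a finite set $Z\subset\Omega$, let $Q(Z)$ be the span of the functions $w\mapsto1/(w-z)$, $z\in Z$. For $q\in Q(Z)$ and for a function $p\geq0$, viewed as an area density, we set
\[\|q\|:=\int_\Omega|q|,\qquad f_*q(w):=\sum_{f(z)=w}\frac{q(z)}{f'(z)^2},\qquad \mathcal{P}p(w):=\mathbf{1}_\Omega(w)\sum_{f(z)=w}\frac{p(z)}{|f'(z)|^2}.\]
Then $|f_*q|\leq\mathcal{P}|q|$ on $\Omega$, and $\int_U\mathcal{P}p=\int_{f^{-1}(U)}p$ for $U\subset\Omega$. For $z\in Z$, let $s_z$ be the distance from $z$ to $(Z\setminus\{z\})\cup\partial\Omega$. The circular means of $|(w-z)q(w)|$ increase on $\D(z,s_z)$, so
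\begin{equation}\label{eq:pole}
2\pi s_z|\operatorname{Res}_zq|\leq\|q\|\qquad\text{and}\qquad\int_{\D(z,ts_z)}|q|\leq t\|q\|\quad(0<t\leq1).
\end{equation}

\begin{definition}
An \emph{$(A,N)$-configuration} for $f$ is a set $Z\subset\frac18\Omega$ with at most $AN$ points, together with a map $\tau:Z\to Z$, such that every cycle of $\tau$ contains a critical point of $f$ and, for all $z\in Z$,
\[s_z\geq e^{-AN}\qquad\text{and}\qquad|f(z)-\tau(z)|\leq N^{-6}s_{\tau(z)} .\]
\end{definition}

In this subsection and the next, constants may depend on $A$. We will only use values of $A$ that depend on $d$ alone.

\begin{theorem}\label{tm:contraction}
Let $(Z,\tau)$ be an $(A,N)$-configuration, with $N$ large enough in terms of $d$ and $A$. Then $\|q\|\leq CN^6\|q-f_*q\|$ for every $q\in Q(Z)$.
\end{theorem}

The idea is that, if $q$ is nearly invariant, the flat distance to $\partial\Omega$ essentially does not decrease along orbits, and is multiplied by at least $\sqrt2$ at critical points. It must therefore be small on $Z$, and then $\|q\|$ is small by Lemma~\ref{lm:carleman}.

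\begin{proof}
Set $\Delta:=\|q-f_*q\|$, $\eta:=N^{-6}$, $\varepsilon:=(\eta\|q\|+N\Delta)^{1/2}$ and $B_z:=\D(z,2\eta s_z)$. For $N$ large, the disks $B_z$ are disjoint, have radius at most $1$ and lie in $\frac14\Omega$.

We first build a metric which $f$ almost expands. For $U\subset\Omega$ we have $\int_{f^{-1}(U)}|q|\geq\int_U|q|-\Delta$. Taking $U=\Omega$ and $U=f^{-1}(\Omega)$ gives $\int_{\Omega\setminus f^{-2}(\Omega)}|q|\leq2\Delta$. On $\Omega$, the function $\mathcal{P}|q|-|q|$ has nonpositive integral and is at least $-|q-f_*q|$. Hence its positive part $p_0$ has integral at most $\Delta$. Let $\theta:=2^{-1/(2AN)}$ and define $\rho\geq0$ by
\[\rho^2:=\mathbf{1}_\Omega|q|+\sum_{k\geq0}\theta^k\mathcal{P}^kp_0 .\]
Then $\theta\mathcal{P}(\rho^2)\leq\rho^2$, and the series has integral at most $\Delta/(1-\theta)\leq CN\Delta$. With \eqref{eq:pole}, this gives
\begin{equation}\label{eq:small}
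\int_{B_z}\rho^2\leq C\varepsilon^2\quad(z\in Z)\qquad\text{and}\qquad\int_{\Omega\setminus f^{-2}(\Omega)}\rho^2\leq C\varepsilon^2 .
\end{equation}
Let $\mathcal{H}$ be the set of continuous functions $u\geq0$ in $W^{1,2}(\C)$ which vanish outside $\Omega$ and satisfy $|\nabla u|\leq\rho$ almost everywhere. Set $a_z:=\sup_{u\in\mathcal{H}}u_{B_z}$. This is finite by Poincar\'e's inequality.

\begin{claim}
For every $z\in Z$, we have $\sqrt{\theta\deg_zf}\;a_z\leq a_{\tau(z)}+C\sqrt N\varepsilon$.
\end{claim}

Let us finish the proof assuming the Claim. A cycle of $\tau$ has length $k\leq AN$ and contains a critical point, and $2\theta^k\geq\sqrt2$. Going once around it, we get $a_z\leq2^{-1/4}a_z+CN^{3/2}\varepsilon$ at each of its points. Every point of $Z$ reaches a cycle within $AN$ steps, so
\[a_z\leq CN^{3/2}\varepsilon\qquad\text{for all }z\in Z .\]

By \eqref{eq:small} and Cauchy--Schwarz, some circle $\Gamma_\infty=\{|w|=r\}$ with $R_0/2<r<R_0$ has $\ell_q(\Gamma_\infty)\leq C\varepsilon$. Let $h$ be the $\ell_q$-distance to $\Gamma_\infty$ on $\D(0,r)$, extended by $0$. As the poles of $q$ are simple, $h\in\mathcal{H}$, so $h_{B_z}\leq a_z$. Averaging over the radii in $(\eta s_z,2\eta s_z)$, we find a circle $\Gamma_z\subset B_z$ centered at $z$ with $\ell_q(\Gamma_z)+\min_{\Gamma_z}h\leq CN^{3/2}\varepsilon$. Join each $\Gamma_z$ to $\Gamma_\infty$ by a nearly shortest polygonal path. These circles and paths form a connected graph $\Gamma$ with $\ell_q(\Gamma)\leq CN^{5/2}\varepsilon$.

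The components of $\D(0,r)\setminus\Gamma$ are simply connected. Each of them either lies in some $B_z$ or has no pole of $q$ in its closure. By Lemma~\ref{lm:carleman} and \eqref{eq:small},
\[\|q\|\leq\tfrac1\pi\ell_q(\Gamma)^2+CN\varepsilon^2\leq CN^5\varepsilon^2=CN^{-1}\|q\|+CN^6\Delta .\]
For $N$ large, the first term is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of the Claim]
Let $u\in\mathcal{H}$ and set $U(w):=\big(\theta\sum_{f(\zeta)=w}u(\zeta)^2\big)^{1/2}$, counting multiplicities. This function is continuous, belongs to $W^{1,2}(\C)$ and vanishes outside $f(\Omega)\subset\D(0,C)$. By Cauchy--Schwarz,
\[|\nabla U(w)|^2\leq\theta\sum_{f(\zeta)=w}\rho(\zeta)^2/|f'(\zeta)|^2 .\]
So $|\nabla U|\leq\rho$ on $\Omega$, and $\int_{|w|>R_0/2}|\nabla U|^2\leq C\varepsilon^2$ by \eqref{eq:small}. By Poincar\'e's inequality, the $W^{1,2}$-norm of $U$ on $\{|w|>R_0/2\}$ is at most $C\varepsilon$. The same then holds on some circle $\{|w|=r\}$ with $R_0/2<r<R_0$, so that $U\leq C\varepsilon$ on this circle. Hence $(U-C\varepsilon)^+\mathbf{1}_{\D(0,r)}$ belongs to $\mathcal{H}$, and
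\begin{equation}\label{eq:U}
U_{B_{\tau(z)}}\leq a_{\tau(z)}+C\varepsilon .
\end{equation}

Write $f(w)-f(z)=\frac1d\prod_i(w-w_i)$, and choose $t\in(\eta s_z,2\eta s_z)$ at distance at least $\eta s_z/(4d)$ from all the numbers $|w_i-z|$. There is $\delta$ with $e^{-CN}\leq\delta\leq\eta s_{\tau(z)}$ such that $|f-f(z)|\geq\delta$ on $\partial\D(z,t)$. The disk $D:=\D(f(z),\delta)$ lies in $B_{\tau(z)}$, and all its points have the same number $k\geq\deg_zf$ of preimages in $\D(z,t)$. At a point of $D$, the function $U$ is at least $\sqrt{\theta/k}$ times the sum of $u$ over these preimages. Therefore
\[U_D\geq\sqrt{\theta k}\int up,\qquad\text{where}\quad p:=\frac{|f'|^2}{k\pi\delta^2}\mathbf{1}_{\D(z,t)\cap f^{-1}(D)}\]
is a probability density on $B_z$ bounded by $e^{CN}$. Lemma~\ref{lm:mean} and \eqref{eq:small} give $\int up\geq u_{B_z}-C\sqrt N\varepsilon$ and $U_D\leq U_{B_{\tau(z)}}+C\sqrt N\varepsilon$. We conclude by \eqref{eq:U}, taking the supremum over $u$.
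\end{proof}

\subsection{Infinitesimal deformations}
We now dualize Theorem~\ref{tm:contraction}, using the infinitesimal form of Thurston's pull-back. A dot denotes the derivative along a tangent vector $\dot\lambda$ at $\lambda$.

\begin{proposition}\label{prop:deform}
Let $(Z,\tau)$ be as in Theorem~\ref{tm:contraction} and let $y\in Z$. There are a tangent vector $\dot\lambda$ and functions $\xi,\tilde\xi:\C\to\C$ such that
\begin{enumerate}
\item $\dot f+f'\tilde\xi=\xi\circ f$ on $\C$, and $\dot c_k=\tilde\xi(c_k)$ for all $k$;
\item $\xi=\tilde\xi$ on $Z\setminus\{y\}$, and $\xi(y)=\tilde\xi(y)+1$;
\item $\|\dot\lambda\|\leq CN^6/s_y$, and $\xi,\tilde\xi$ have modulus of continuity $t\mapsto CN^6s_y^{-1}t(1+\log^+(1/t))$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{tm:contraction}, \eqref{eq:pole} and the Hahn--Banach theorem, there is $\alpha\in L^\infty(\Omega)$ with $\|\alpha\|_\infty\leq CN^6/s_y$ such that $\int_\Omega(q-f_*q)\alpha=-\pi\operatorname{Res}_yq$ for all $q\in Q(Z)$. Extend $\alpha$ by $0$ and let $\tilde\alpha:=(\alpha\circ f)\overline{f'}/f'$, so that $\int q\tilde\alpha=\int(f_*q)\alpha$. Set
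\[\xi(z):=\kappa+\frac1\pi\int_\Omega\frac{\alpha(w)}{z-w},\qquad\tilde\xi(z):=\kappa+\frac1\pi\int_\Omega\frac{\tilde\alpha(w)}{z-w},\]
where the integrals are with respect to area and the constant $\kappa$ is chosen so that $\tilde\xi(0)=0$. Taking $q=1/(w-z)$ gives (2). By the standard estimates for the Cauchy transform, $\xi$ and $\tilde\xi$ are bounded by $C\|\alpha\|_\infty$ and have the stated modulus of continuity.

Since $\bar\partial\xi=\alpha$ and $\bar\partial\tilde\xi=\tilde\alpha$, the function $H:=\xi\circ f-f'\tilde\xi$ is entire. By its growth, it is a polynomial of degree at most $d-1$. Define $\dot\lambda$ by $\dot c_k:=\tilde\xi(c_k)$ and $\dot b:=H(0)=\xi(b)$. Then (3) holds, and it remains to see that $\dot f=H$.

At a critical point $x$ of local degree $e$, the continuity estimates give $H=\xi(f(x))-\tilde\xi(x)f'+o(|z-x|^{e-1})$. Hence $H'=-\tilde\xi(x)f''+O((z-x)^{e-1})$. The polynomial $\dot f'=-\sum_k\dot c_kf'/(z-c_k)$ has the same expansion. So $f'$ divides $H'-\dot f'$, whose degree is at most $d-2$. Thus $H'=\dot f'$, and $H(0)=\dot f(0)$.
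\end{proof}

\subsection{Transversality for arbitrary periods}
The next lemma is a quantitative form of the transversality used in \cite{FG,GV}. It allows critical points to share a cycle or to coincide.

\begin{lemma}\label{lm:transverse}
Let $I\subset\{0,\dots,d-2\}$ and $F:=(F_{n_k,k})_{k\in I}$, with all $n_k\leq N$. At every zero $\lambda\in2\bB$ of $F$, the differential $dF$ has a right inverse of norm at most $e^{CN}$.
\end{lemma}

\begin{proof}
We may assume $N$ large. By Lemma~\ref{lm:sep}, the union $Z$ of the cycles of the $c_k$, $k\in I$, is a $(C,N)$-configuration with $\tau=f$. Apply Proposition~\ref{prop:deform} with $y=c_l$, $l\in I$. Since $f'(y)=0$, we have $\dot f+f'\xi=\xi\circ f$ on $Z$. By induction, the derivative of $f^i(c_k)$ is $\xi(f^i(c_k))$ for $i\geq1$. Hence $dF_{n_k,k}(\dot\lambda)=\xi(c_k)-\tilde\xi(c_k)$. In the standard basis $(e_k)$ of $\C^I$, this reads
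\[dF(\dot\lambda)=\sum_{k\in I,\ c_k=c_l}e_k,\qquad\text{with }\|\dot\lambda\|\leq e^{CN}.\]
Suppose now that $c_k=c_l$ for distinct $k,l\in I$. Moving these two critical points with velocities $-1$ and $1$ leaves $f$ unchanged to first order. A conjugation by a translation restores $c_0=0$ without changing $F$. We get a bounded vector whose image under $dF$ is $e_k-e_l$. Each $e_l$ is a combination of these two kinds of vectors with bounded coefficients.
\end{proof}

\begin{corollary}\label{cor:ift}
Let $F$ be as in Lemma~\ref{lm:transverse}, and let $0<r\leq e^{-CN}$.
\begin{enumerate}
\item If $\#I=d-1$, the zeros of $F$ are simple, and $\{\|F\|\leq r\}$ is covered by at most $e^{CN}$ balls of radius $e^{CN}r$ centered in $\bB$.
\item If $\#I=d-2$, then $\{F=0\}$ is a smooth curve in $2\bB$. If $\lambda\in\bB$ lies on it, its area in $\B(\lambda,2r)$ is at most $Cr^2$, and every fiber $\{F=w\}$ with $\max_k|w_k|\leq r^2$ meets $\B(\lambda,r/2)$.
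\end{enumerate}
\end{corollary}

\begin{proof}
Let $\lambda\in\bB$ be a zero. In case (1) set $G:=F$. In case (2), let $G$ be $F$ completed by the orthogonal projection onto $\ker dF(\lambda)$. Then $\|dG(\lambda)^{-1}\|\leq e^{CN}$. By \eqref{eq:lip} and Cauchy's estimates, the second derivatives of $G$ are at most $e^{CN}$ on $\B(\lambda,e^{-CN})$. So on a smaller ball of radius $e^{-CN}$, the differential of $dG(\lambda)^{-1}\circ G$ is within $1/2$ of the identity. This gives (2). In case (1), $F$ is proper and open, so every component of $\{\|F\|<2r\}$ contains a zero of $F$. By the above, it lies within $e^{CN}r$ of that zero. There are at most $d^{dN}$ zeros, all in $\bB$.
\end{proof}

\subsection{Close returns and univalent pull-backs}

\begin{lemma}\label{lm:pullback}
Let $x_0$ be a critical point of $f$ and $x_l:=f^l(x_0)$. Assume that $\D(x_0,r)$ contains no other critical point and no iterate of one. Let $\Lambda$ be larger than an absolute constant, and assume that $|x_n-x_0|<r\Lambda^{-2k}$, where $1\leq n<2^k$. Then there are $1\leq m\leq n$ and $R\in\{r\Lambda^{-2i-1}\,;\,0\leq i<k\}$ such that $|x_m-x_0|<R/\Lambda$ and $f^{m-1}$ has an inverse branch on $\D(x_0,R)$ sending $x_m$ to $x_1$.
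\end{lemma}

\begin{proof}
Let $r_i:=r\Lambda^{-2i}$, and let $m_i$ be the least $l\geq1$ with $|x_l-x_0|<r_i$. As $m_k<2^k$, there is $i<k$ such that $m:=m_{i+1}<2m_i$. Set $R:=r_i/\Lambda$. For $0\leq l\leq m$, let $W_l$ be the component of $f^{-(m-l)}(\D(x_0,R))$ containing $x_l$. We must show that $W_1,\dots,W_{m-1}$ contain no critical point.

Suppose that $W_p$ contains one, with $1\leq p<m$. It can only be $x_0$. Then $|x_{m-p}-x_0|<R$, so $m-p\geq m_i$ and $p<m_i$. Hence $\D(x_0,r_i)$ contains no critical value of $f^p$. Let $\phi$ be the inverse branch of $f^p$ on this disk with $\phi(x_m)=x_{m-p}$. It omits $x_0$, so $|\phi'(x_m)|\leq8R/r_i$ by Koebe's one-quarter theorem. Let $D:=\D(x_0,r_i/2)$. For $\Lambda$ large, Koebe's distortion theorem gives $\phi(D)\subset D\setminus\{x_0\}$.

We show by induction that $W_l\subset\phi(D)$ for $l=m-p,m-2p,\dots$, as long as $l\geq0$. We know that $W_{l+p}\subset D$, and $\phi(D)$ is a component of $f^{-p}(D)$. So it suffices to check that $x_l\in\phi(D)$. For $l=m-p$ this is the definition of $\phi$. For smaller $l$, it follows from $x_0\in W_p$, which gives $x_l\in W_{l+p}\subset\phi(D)$. We end with some $0\leq l<p<m_i$ such that $x_l\in D\setminus\{x_0\}$. This contradicts the definition of $m_i$.
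\end{proof}

\section{Estimates along curves of periodic critical points}\label{sec:curves}

Throughout this section we fix an index $j$ and integers $n_k\leq N$ for $k\neq j$. We set
\[S:=\bigcap_{k\neq j}\{F_{n_k,k}=0\},\qquad D_S:=\prod_{k\neq j}d^{n_k},\qquad\m:=D_S^{-1}[S]\wedge\beta .\]
When $d=2$, $S$ is the whole parameter line. Let $\hat S$ and $\hat\m$ be defined in the same way in the coordinates $(c,a)$, by the equations $F_{n_k,k}\circ\Pi=0$, with multiplicities. Then $\hat S$ has degree $D_S$ and $\Pi_*[\hat S]=d[S]$. Hence $\hat\m(\Pi^{-1}(3\bB))\leq C$ and $\m(3\bB)\leq C$. For $\lambda\in S$, let $Z_0=Z_0(\lambda)$ be the union of the cycles of the $c_k$, $k\neq j$. By Lemma~\ref{lm:sep}, its points move holomorphically and without collision along $S\cap2\bB$.

The goal of the section is the following $L^1$-estimate.

\begin{theorem}\label{tm:L1}
For $1\leq n\leq N$, the integral
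\[\int_{\Pi^{-1}(\bB)}\big|\log|F_{n,j}|-d^ng_j\big|\circ\Pi\;d\hat\m\]
is at most $CN$. If $n_k\geq N/2$ for all $k\neq j$, it is at most $C\log^2(2N)$.
\end{theorem}

\subsection{The other critical orbits}

\begin{proposition}\label{prop:others}
Assume that $n_k\geq N/2$ for all $k\neq j$. There is $A_0$ depending only on $d$ such that, for every integer $1\leq M\leq N/6$,
\[\m\big(\{\lambda\in S\cap\bB\ ;\ \dist(c_j,Z_0)<e^{-A_0M}\}\big)\leq CN^2d^{-M}.\]
\end{proposition}

\begin{proof}
We may assume $d\geq3$. Let $\epsilon:=e^{-A_1M}$, where $A_1$ is large and will be chosen in terms of $d$. In this proof $C$ may depend on $A_1$, while $C_0$ does not. Consider the following functions $E$ of $\lambda$, for $l\neq j$:
\begin{itemize}
\item[(a)] $E=f^m(c_l)-c_j$, with $M\leq m\leq n_l-M$;
\item[(b)] $E=f^m(c_l)-c_j$, with $0\leq m<M$;
\item[(c)] $E=f^m(c_j)-c_l$, with $1\leq m<M$.
\end{itemize}
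There are at most $dN$ of them. If $\lambda\in S\cap\bB$ and $\dist(c_j,Z_0)<L^{-M}\epsilon/2$, then one of them satisfies $|E(\lambda)|<\epsilon/2$; type (c) accounts, through \eqref{eq:lip}, for the last $M-1$ points $f^i(c_l)$ with $i<n_l$. So we fix $E$, set $Y:=S\cap\bB\cap\{|E|<\epsilon/2\}$, and prove that $\m(Y)\leq CNd^{-M}$.

\smallskip\noindent\emph{Passing to bounded potentials.}
Let $\psi:=\vartheta\cdot\chi(E/\epsilon)$, where $\vartheta$ and $\chi$ are fixed smooth cut-off functions, equal to $1$ on $\frac32\bB$ and $\D(0,1)$, and supported in $2\bB$ and $\D(0,2)$ respectively. For a family $h=(h_k)_{k\neq j}$ of continuous psh functions, write
\[J(h):=\int\psi\,\beta\wedge\bigwedge_{k\neq j}dd^ch_k .\]
Choose $r=e^{-CN}$ so small that Corollary~\ref{cor:ift}(2) applies and, by \eqref{eq:lip}, $\psi=1$ on the $r$-neighborhood of $Y$. From now on, let $h_k:=d^{-n_k}\log\max(|F_{n_k,k}|,r^2)$. By \eqref{eq:green}, $|h_k-g_k|\leq CNd^{-n_k}$ on $3\bB$. The current $D_S\bigwedge dd^ch_k$ is the average of the fibers $[(F_{n_k,k})_{k\neq j}=w]$ over the torus $|w_k|=r^2$.

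Take a maximal $2r$-separated subset of $Y$. The balls of radius $2r$ around its points cover $Y$, and each contains an area at most $Cr^2$ of $S$. The balls of radius $r$ are disjoint. By Corollary~\ref{cor:ift}(2) and Lelong's inequality, each contains an area at least $\pi r^2/4$ of each of these fibers. Hence $\m(Y)\leq CJ(h)$.

\smallskip\noindent\emph{Changing the potentials.}
We have $\pm dd^c\psi\leq C(\beta+dd^c\log(\epsilon^2+|E|^2))$, and $|\log(\epsilon^2+|E|^2)|\leq C(d^m+M)$ on $3\bB$. Let $h'$ be another family, bounded by $C$ on $3\bB$. Replacing one potential at a time, integrating by parts and using \eqref{eq:cln}, we get
\begin{equation}\label{eq:compare}
|J(h)-J(h')|\leq C(d^m+M)\max_k\sup_{\supp\psi}|h_k-h_k'| .
\end{equation}

\smallskip\noindent\emph{Type (a).}
Take $h'_l:=d^{-m}g_j$ and $h'_k:=h_k$ for $k\neq l$. By \eqref{eq:cln}, $J(h')\leq Cd^{-M}$. If $A_1$ is large, the H\"older continuity of $g_\lambda$ gives, on $\supp\psi$,
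\[|d^mg_l-g_j|=|g_\lambda(f^m(c_l))-g_\lambda(c_j)|\leq Cd^{-M}.\]
So the right-hand side of \eqref{eq:compare} is at most $Cd^m(Nd^{-n_l}+d^{-m-M})\leq CNd^{-M}$.

\smallskip\noindent\emph{Types (b) and (c).}
For $k\neq j$ let $E_k:=f^{3M}(c_k)-c_k$, except that in type (c) we take $E_l:=f^{3M}(c_l)-c_j$. Set $h_k':=d^{-3M}\log\max(|E_k|,\epsilon)$. By \eqref{eq:green},
\[|h_k-h_k'|\leq C(Nd^{-N/2}+Md^{-3M})\leq Cd^{-2M},\]
so $|J(h)-J(h')|\leq Cd^{-M}$.

The measure defining $J(h')$ is carried by the points of $2\bB$ where $|E|\leq2\epsilon$ and $|E_k|=\epsilon$ for all $k\neq j$. At such a point, \eqref{eq:lip} shows that \emph{every} critical point returns within $e^{C_0M}\epsilon$ of itself. The return time is $3M$, except for $c_j$ and $c_l$ in type (c), where it is $3M+m$. Apply Corollary~\ref{cor:ift}(1) with $4M$ in place of $N$. For $A_1$ large, these points are covered by $e^{C_0M}$ balls of radius $e^{C_0M}\epsilon$ centered in $\bB$. By Lelong's inequality and \eqref{eq:cln}, $J(h')\leq Ce^{3C_0M}\epsilon^2$. This is at most $Cd^{-M}$ if $A_1$ is large.
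\end{proof}

\subsection{Univalent returns are rare}

\begin{proposition}\label{prop:rare}
Let $N$ be large, $1\leq m\leq N$, $e^{-N}\leq R\leq1$ and $\Lambda\geq N^{11}$. Let $Y$ be the set of $\lambda\in S\cap\bB$ such that $\D(c_j,R)\cap Z_0=\varnothing$, $|F_{m,j}(\lambda)|<R/\Lambda$, and $f^{m-1}$ has an inverse branch $\phi$ on $\D(c_j,R)$ sending $f^m(c_j)$ to $f(c_j)$. Then $\m(Y)\leq CN^{20}\Lambda^{-2}$.
\end{proposition}

\begin{proof}
We show that every $\lambda_0\in Y$ lies in the image of a holomorphic map
\[\gamma:\D(0,N^{-10}R)\to S\cap2\bB\qquad\text{with}\quad F_{m,j}\circ\gamma=\mathrm{id}.\]
This suffices. Indeed, $S$ is smooth, so two such maps are equal or have disjoint images. As $\|\gamma'\|^2$ is subharmonic, $\gamma(\D(0,R/\Lambda))$ carries at most a fraction $(N^{10}/\Lambda)^2$ of the area of the image of $\gamma$. It remains to sum over all $\gamma$.

\smallskip\noindent\emph{A configuration at $\lambda_0$.}
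For $1\leq i\leq m$, set
\[z_i:=f^{i-1}(\phi(c_j)),\qquad W_i:=f^{i-1}(\phi(\D(c_j,R))),\qquad t_i:=|(f^{i-1})'(z_1)|,\]
and let $s:=R/(4t_m)$. Thus $z_m=c_j$ and $t_1=1$. Each $f^{m-i}:W_i\to\D(c_j,R)$ is biholomorphic. By Koebe's theorems,
\[\D(z_i,st_i)\subset W_i\subset\tfrac18\Omega,\qquad st_i\geq e^{-CN},\qquad|f(c_j)-z_1|\leq Cs/\Lambda .\]
The set $W_i$ avoids $Z_0$, which is forward invariant. For $i<m$ it contains no critical point. It contains no $z_l$ with $l>i$ either, since otherwise $c_j\in W_{i+m-l}$. Together with Lemma~\ref{lm:sep}, this shows that the points of $Z:=Z_0\cup\{z_1,\dots,z_m\}$ are $e^{-CN}$-separated, and that $s_{z_1}\geq s$. Note that $Z$ contains all the critical points. Let $\tau:=f$ on $Z\setminus\{c_j\}$, and $\tau(c_j):=z_1$.

\smallskip\noindent\emph{Moving the configuration.}
Consider the curve
\[\Sigma:=\{(\lambda,z_1)\in S\times\C\ ;\ f_\lambda^{m-1}(z_1)=c_j\}.\]
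The points of $Z$ and the function $E:=f(c_j)-z_1$ are holomorphic along $\Sigma$. The numbers $s$ and $t_i$ keep their values at $\lambda_0$. Call a point of $\Sigma$ \emph{admissible} if $\|\lambda-\lambda_0\|\leq1$, $|E|\leq N^{-9}s$, and all mutual distances in $Z$ are within a factor $e^{1/N}$ of their initial values. Admissible points form a compact set. Since $|f'(z_i)|=\prod_k|z_i-c_k|$, they satisfy
\begin{equation}\label{eq:adm}
e^{-d}t_i\leq|(f^{i-1})'(z_1)|\leq e^dt_i,\qquad\text{and}\qquad\min_k|z_i-c_k|\geq st_i/2\quad\text{if }i<m .
\end{equation}
In particular $\Sigma$ is smooth there. Moreover $(Z,\tau)$ is then a $(C,N)$-configuration with $s_{z_1}\geq s/2$.

At an admissible point, apply Proposition~\ref{prop:deform} with $y=z_1$. For $z\in Z\setminus\{c_j\}$ we have $f(z)\in Z\setminus\{z_1\}$, so $\dot f(z)+f'(z)\tilde\xi(z)=\tilde\xi(f(z))$. Since also $\dot c_k=\tilde\xi(c_k)$, the vector $(\dot\lambda,\tilde\xi(z_1))$ is tangent to $\Sigma$, and every $z\in Z$ has derivative $\tilde\xi(z)$ along it. Furthermore,
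\[\dot E=\xi(f(c_j))-\tilde\xi(z_1)=1+\xi(z_1+E)-\xi(z_1)=1+O(N^{-2}).\]
So $E$ is a local coordinate on $\Sigma$ at admissible points. For distinct $z,z'\in Z$, we have there
\[\Big\|\frac{d\lambda}{dE}\Big\|\leq\frac{CN^6}{s}\qquad\text{and}\qquad\Big|\frac{d\log(z-z')}{dE}\Big|\leq\frac{CN^7}{s}.\]

Let $D:=\D(0,N^{-9}s)$, which contains the initial value of $E$. Lift by $E$ a segment of $D$ starting at this value. As long as the lift is admissible, $\lambda$ and the logarithms of the mutual distances vary by at most $CN^{-2}<1/(2N)$. So the lift exists and is admissible along the whole segment. This defines a holomorphic inverse branch of $E$ on $D$, with admissible values.

\smallskip\noindent\emph{Changing the coordinate.}
At an admissible point, let $|w-z_1|\leq N^{-9}s$. By \eqref{eq:adm} and induction on $i\leq m$,
\[\Big|\frac{(f^{i-1})'(w)}{(f^{i-1})'(z_1)}-1\Big|\leq CiN^{-9}\qquad\text{and}\qquad|f^{i-1}(w)-z_i|\leq2e^dN^{-9}st_i .\]
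Hence $F_{m,j}=f^{m-1}(z_1+E)-f^{m-1}(z_1)$, viewed as a function of $E\in D$, has modulus between $R|E|/(Cs)$ and $CR|E|/s$. By the argument principle, it takes each value of $\D(0,N^{-10}R)$ exactly once. Inverting it gives the required map $\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:L1}}
We first compare $\hat\m$ and $\m$. Let $Y\subset\bB$ be a Borel set and let $0<t\leq1$. Write $\beta=\beta_c+\frac i2da\wedge d\bar a$. We have $\beta_c\leq\Pi^*\beta$ everywhere, and $\frac i2da\wedge d\bar a\leq t^{2-2d}\Pi^*\beta$ where $|a|\geq t$. By B\'ezout's theorem, the integral of $\frac i2da\wedge d\bar a$ on $\hat S\cap\{|a|<t\}$ is at most $\pi t^2D_S$. So $\hat\m(\Pi^{-1}(Y))\leq C(t^{2-2d}\m(Y)+t^2)$. Optimizing in $t$ gives
\begin{equation}\label{eq:convert}
\hat\m(\Pi^{-1}(Y))\leq C\,\m(Y)^{1/d}.
\end{equation}
Now let $v(t):=\m(\bB\cap\{|F_{n,j}|<e^{-t}\})$ for $t\geq0$. By \eqref{eq:green} and \eqref{eq:convert}, the integral in the theorem is at most
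\[C+C\int_0^\infty v(t)^{1/d}\,dt .\]
For $t\geq CN$, Corollary~\ref{cor:ift}(1) and Lelong's inequality give $v(t)\leq e^{CN-2t}$. So $v(t)\leq e^{-t}$ for $t\geq C_1N$, where $C_1$ depends only on $d$. As $v\leq C$, the first assertion follows.

For the second one, we may assume $N$ large. Set
\[M:=\lceil(d+2)\log_dN\rceil,\qquad r:=e^{-A_0M},\qquad\Lambda:=N^{d+11},\qquad k:=1+\lfloor\log_2N\rfloor .\]
Define $t_0$ by $e^{-t_0}=r\Lambda^{-2k}$, so that $t_0\leq C\log^2N\leq N$. Let $\lambda\in S\cap\bB$ satisfy $|F_{n,j}(\lambda)|<e^{-t_0}$. Either $\dist(c_j,Z_0)<r$, or Lemma~\ref{lm:pullback} applies. In the latter case, $\lambda$ belongs to one of at most $kN$ sets of the type considered in Proposition~\ref{prop:rare}. By Propositions~\ref{prop:others} and~\ref{prop:rare},
\[v(t_0)\leq CN^2d^{-M}+CkN^{21}\Lambda^{-2}\leq CN^{-d}.\]
Therefore $\int_0^\infty v^{1/d}\leq Ct_0+C_1Nv(t_0)^{1/d}+C\leq C\log^2N$.\qed

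\section{Speed of convergence}\label{sec:speed}

We now derive the upper bounds from Theorem~\ref{tm:L1}, by changing one period at a time.

\subsection{Proof of Theorem~\ref{tm:dividing}}
All our measures are carried by $\mathcal{C}_d$. After multiplying by a fixed cut-off function, we need only consider observables $\varphi$ supported in $\Pi^{-1}(\bB)$. Let $\un$ and $\un'$ have entries at most $N$ and differ only in the $j$-th one, with $n_j<n_j'$. Let $\hat S$ be the curve defined by their common entries. By the Poincar\'e--Lelong formula,
\[\int\varphi\,d(\nu_\un-\nu_{\un'})=\frac1{D_S}\int_{\hat S}\Big(d^{-n_j}\log|F_{n_j,j}|-d^{-n_j'}\log|F_{n_j',j}|\Big)\circ\Pi\;dd^c\varphi .\]
Adding and subtracting $g_j$, we deduce from Theorem~\ref{tm:L1} that
\begin{equation}\label{eq:step}
\|\nu_\un-\nu_{\un'}\|_*\leq
\begin{cases}
CNd^{-n_j}&\text{in all cases,}\\
C\log^2(2N)\,d^{-n_j}&\text{if all entries are at least }N/2 .
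\end{cases}
\end{equation}

Fix $\un$, and let $n:=\min_jn_j$. For any tuple $\uk$, let $\uk^\flat$ be the tuple with entries $\min(k_j,2n)$. We pass from $\uk$ to $\uk^\flat$ by repeatedly lowering a largest entry by $1$. The first bound in \eqref{eq:step} gives
\begin{equation}\label{eq:trunc}
\|\nu_\uk-\nu_{\uk^\flat}\|_*\leq C\sum_{N>2n}Nd^{-N}\leq Cd^{-n}.
\end{equation}
Let $\uk$ have pairwise distinct entries tending to infinity. Then $\mu_\uk\to\mu_\bif$ weakly, by \cite{Levin1} for $d=2$ and by \cite{FG,GV} for $d\geq3$. By \eqref{eq:mobius} below, $\nu_\uk-\mu_\uk\to0$ in total variation. So \eqref{eq:trunc} yields $\|\nu_{(2n,\dots,2n)}-\mu_\bif\|_*\leq Cd^{-n}$.

Finally, the entries of $\un^\flat$ lie in $[n,2n]$. We raise them to $2n$ one at a time, using the second bound in \eqref{eq:step} with $N=2n$. This gives $\|\nu_{\un^\flat}-\nu_{(2n,\dots,2n)}\|_*\leq C\log^2(2n)\,d^{-n}$. We conclude by applying \eqref{eq:trunc} to $\un$.\qed

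\subsection{Proof of Theorem~\ref{tm:exact}}
By Corollary~\ref{cor:ift}(1), the measure $d^{k_0+\dots+k_{d-2}}\nu_\uk$ gives mass $1$ to each point of its support with $a\neq0$, and mass $d$ to each one with $a=0$. The condition $a=0$ means that $c_0$ has period $1$. So this weight depends only on the exact periods, and M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\mu_\un=\sum_{k_0|n_0,\ \dots,\ k_{d-2}|n_{d-2}}\ \prod_j\frac{\mu(n_j/k_j)\,d^{k_j}}{d_{n_j}}\ \nu_\uk .
\end{equation}
The coefficients add up to $1$, and $\sum_{k|n}d^k\leq4d_n$. By Theorem~\ref{tm:dividing}, we have $\|\nu_\uk-\mu_\bif\|_*\leq C\sum_j\log^2(2k_j)d^{-k_j}$. Hence
\[\|\mu_\un-\mu_\bif\|_*\leq C\sum_j\frac1{d_{n_j}}\sum_{k|n_j}|\mu(n_j/k)|\log^2(2k)\leq C\max_j\frac{2^{\omega(n_j)}\log^2(2n_j)}{d^{n_j}}.\]
This ends the proof.\qed

\section{Optimality}\label{sec:sharp}

In this last section, we obtain the lower bounds from the residue theorem, and we discuss the remaining logarithmic factor.

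\subsection{An exact formula: proof of Theorem~\ref{tm:sharp}}
Write $F_k:=P_{c,a}^k(0)$, so that $F_1=b=a^d$. Since $0$ is critical, $F_{k+l}\equiv F_k\pmod{F_l^2}$ in $\C[c,a]$ for $k,l\geq1$. Hence $G_2:=F_2/b$ and $G_3:=F_3/b$ are polynomials, equal to $1$ on $\{b=0\}$. Set
\[\Phi:=\frac{G_2^{\,d+1}}{G_3}-1 .\]
Then $\Phi=0$ on $\{b=0\}$, and $\Phi=-1$ on $\{G_2=0\}$, where $G_3=1$.

Let $\hat S$ be the curve of Section~\ref{sec:curves} for $j=0$ and arbitrary $n_1,\dots,n_{d-2}$. We claim that $\Phi\to0$ at infinity on $\hat S$. By Lemma~\ref{lm:bezout} with $n_0=1$, we have $\|c\|=O(|a|)=o(|b|)$ there. Thus $F_2\sim b^d/d$ and $F_3\sim F_2^d/d$, and indeed $G_2^{d+1}/G_3=F_2^{d+1}/(b^dF_3)\to1$.

Let $k\equiv r\pmod3$ with $r\in\{1,2\}$. Consider the form $\Phi\,d\log(F_k/F_r)$ on the smooth projective model of each component of $\hat S$. It has no pole at infinity, because $\Phi$ vanishes there. At a zero of $G_3$, the point $0$ has exact period $3$. So $F_r\neq0$ and $F_k/F_r=1+O(G_3^2)$, and the form has no pole there either. By the residue theorem, $\Phi$ has the same sum over the zeros of $F_k$ on $\hat S$ as over those of $F_r$, counting multiplicities. Since $G_2$ has $(d^2-d)D_S$ zeros on $\hat S$, we get
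\begin{equation}\label{eq:exact}
d^k\int\Phi\,d\nu_{(k,n_1,\dots,n_{d-2})}=
\begin{cases}0&\text{if }k\equiv1\pmod3,\\ -(d^2-d)&\text{if }k\equiv2\pmod3 .\end{cases}
\end{equation}

Let $K$ be the set of parameters in $\mathcal{C}_d$ for which $0$ does not converge to an attracting cycle of exact period $3$. It is compact, it avoids $\{G_3=0\}$, and it carries the measures in \eqref{eq:exact}. Choose $\varphi\in\mathcal{C}_c^\infty(\C^{d-1})$ equal to $\operatorname{Re}\Phi$ near $K$. Then \eqref{eq:exact} gives (1). Letting all periods tend to infinity gives $\int\varphi\,d\mu_\bif=0$.

Let $n_0$ be as in (2). By \eqref{eq:mobius} and \eqref{eq:exact},
\[\int\varphi\,d\mu_\un=-\frac{d^2-d}{d_{n_0}}\sum_{e|n_0,\ \ e\equiv-n_0\ (\mathrm{mod}\ 3)}\mu(e).\]
Every squarefree divisor $e$ of $n_0$ satisfies $\mu(e)\equiv e\pmod3$. So the sum has $2^{\omega(n_0)-1}$ nonzero terms, all of the same sign. This proves (2).\qed

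\begin{proof}[Proof of Corollary~\ref{cor:order}]
The upper bound follows from Theorem~\ref{tm:exact} and the classical estimate $\omega(n)\leq(1+o(1))\log n/\log\log n$. For the lower bound, let $n$ be the product of the primes $p\leq x$ with $p\equiv2\pmod3$. By the prime number theorem in arithmetic progressions, $\log n\sim x/2$ and $\omega(n)\sim x/(2\log x)\sim\log n/\log\log n$. It remains to apply Theorem~\ref{tm:sharp}(2) to $\un=(n,n+1,\dots,n+d-2)$.
\end{proof}

\subsection{The logarithmic factor and the density of hyperbolicity}

\begin{proposition}\label{prop:fatou}
Let $d=2$. If $\|\nu_n-\mu_\bif\|_*=O(2^{-n})$, then hyperbolic parameters are dense in the quadratic family.
\end{proposition}

\begin{proof}
Suppose they are not. By \cite{MSS}, the interior of $\mathcal{C}_2$ has a component $U$ on which all cycles in $\C$ are repelling and the Julia set has positive area. For $a_0\in U$ the critical point is recurrent, since otherwise the Julia set would have Hausdorff dimension less than $2$ by \cite{Urbanski}. So $F_n(a_0)\to0$ along a subsequence. The $F_n$ are uniformly bounded and do not vanish on $U$. By the theorems of Montel and Hurwitz, they tend to $0$ on $U$ along this subsequence.

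The functions $u_n:=\log|F_n|-2^ng_0\circ\Pi$ are locally uniformly bounded above on $\C$, and locally uniformly bounded outside $\mathcal{C}_2$. Take $\varphi\in\mathcal{C}_c^\infty(\C)$ equal to $|a|^2$ near $\mathcal{C}_2$. Then $2^n\int\varphi\,d(\nu_n-\mu_\bif)=\int u_n\,dd^c\varphi$ tends to $-\infty$ along the subsequence, a contradiction.
\end{proof}

\end{document}
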